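\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\title[Sharp rate for a regularized conservation law]{A short proof of the sharp convergence rate for a regularized scalar conservation law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guelmame and Houamed proved that dissipative solutions of the Hamiltonian regularization of a convex scalar conservation law approach the entropy solution in $L^\infty_{\mathrm{loc}}(\R^+;L^p(\R))$ at the rate $\ell^{1/(2p)}$, where $\ell$ is the regularization length. We give a short and elementary proof of their theorem, which yields the optimal rate $\ell^{1/p}$ with an explicit constant. The nonlocal term requires no decay estimate. It cancels when $\ell^2\partial_xu^\ell$ is added to the antiderivative of the error, and the sum is a subsolution of a linear transport equation. The argument applies directly to weak solutions.
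\end{abstract}

\maketitle

{\small
\noindent\textbf{AMS Classification:} 35L65; 35L67; 35B25.

\smallskip
\noindent\textbf{Key words:} Scalar conservation laws; Hamiltonian regularization; One-sided Lipschitz bound; Optimal convergence rate.}

\tableofcontents

\section{Introduction}

\subsection{Motivation}
Solutions of the conservation law
\begin{equation}\label{SCL}\tag{Scl}
\partial_tu+\partial_xf(u)=0
\end{equation}
with a convex flux generally form shocks, however smooth their initial data. A regularization replaces each shock by a continuous layer of small width $\ell$. Such a layer contributes about $\ell^{1/p}$ to the error in $L^p$, so this is the best rate of convergence one can hope for. We show by a simple argument that the regularization described below attains it.

\subsection{The equation under study}
Clamond and Dutykh \cite{CD18} found a regularization of the Saint-Venant system which adds neither diffusion nor dispersion. Its analogue for the Burgers equation was studied by Guelmame, Junca, Clamond and Pego \cite{GJCP}. For a uniformly convex flux, Guelmame \cite{G24} considered
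\begin{equation}\label{local}
\partial_tu^\ell+\partial_xf(u^\ell)=\ell^2\Big(\partial_t\partial_x^2u^\ell+f'(u^\ell)\partial_x^3u^\ell+2f''(u^\ell)\partial_xu^\ell\,\partial_x^2u^\ell+\tfrac12f'''(u^\ell)(\partial_xu^\ell)^3\Big).
\end{equation}
He constructed global dissipative solutions and showed by compactness that they converge locally to the entropy solution $u$ of \eqref{SCL}. Guelmame and Houamed \cite[Theorem 2.3]{GH24} then obtained the global estimate
\begin{equation}\label{GHrate}
\norm{u^\ell-u}_{L^\infty([0,T];L^p(\R))}\le C\ell^{\frac1{2p}},\qquad 0<\ell\le1,\quad 1\le p<\infty.
\end{equation}
We know of no other proof of \eqref{GHrate}, and of no improvement. The proof given here is much shorter than theirs, and it doubles the exponent.

\subsection{Related works}
As in \cite{GH24}, we bound an antiderivative of the error in $L^1$ and then interpolate with the total variation. For approximations whose slope is bounded above, this plan goes back to the $\mathrm{Lip}'$ theory of Tadmor \cite{T91} and Nessyahu and Tadmor \cite{NT92}. Lin and Tadmor \cite{LT01} developed its Hamilton--Jacobi form. Keimer and Pflug \cite{KP26} recently used antiderivatives to obtain rates for a different class of nonlocal conservation laws.

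What we add is the use of the momentum $u^\ell-\ell^2\partial_x^2u^\ell$, in place of $u^\ell$, for one side of the comparison with $u$. This variable is familiar from the Camassa--Holm equation \cite{CH93}, whose solutions, in contrast, may fail to converge to the entropy solution \cite{G26}. Removing a troublesome term by means of an antiderivative of the momentum also recalls a device of Kazhikhov and Shelukhin \cite{KS77} in viscous gas dynamics.

\subsection{Outline}
Section \ref{sec:main} specifies the solutions, states the theorem and explains the idea. Section \ref{sec:uniform} contains two lemmas on transport inequalities. In Section \ref{sec:conv} we deduce the theorem from them, and then check that the rate is optimal. Appendix \ref{app} proves the elementary facts on $BV$ functions that we use.

\section{Preliminaries and Main result}\label{sec:main}

We work with the nonlocal form of \eqref{local},
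\begin{equation}\label{eq}
\partial_tu^\ell+\partial_xf(u^\ell)+\ell^2\partial_xP^\ell=0,\qquad P^\ell-\ell^2\partial_x^2P^\ell=\tfrac12f''(u^\ell)(\partial_xu^\ell)^2.
\end{equation}
The hypotheses are those of \cite{GH24}. The flux satisfies
\begin{equation}\label{flux}
f\in C^4(\R),\qquad 0<c_1\le f''\le c_2<\infty,
\end{equation}
and the initial datum satisfies
\begin{equation}\label{data}
u_0\in H^1(\R),\qquad u_0'\in L^1(\R),\qquad M:=\sup u_0'<\infty.
\end{equation}
Note that $M\ge0$, since $u_0$ vanishes at infinity. The second equation in \eqref{eq} means that
\begin{equation}\label{P}
P^\ell=\tfrac1{2\ell}e^{-|\cdot|/\ell}*\Big(\tfrac12f''(u^\ell)(\partial_xu^\ell)^2\Big)\ge0.
\end{equation}

\begin{definition}\label{def}
Let $M\ge0$. A function $u^\ell\in L^\infty(\R^+;H^1(\R))\cap\mathrm{Lip}(\R^+;L^2(\R))$ is an $M$-admissible solution if it satisfies \eqref{eq} almost everywhere and
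\begin{equation}\label{slope}
\partial_xu^\ell\le M\quad\text{a.e. in }\R^+\times\R.
\end{equation}
\end{definition}

The estimate \eqref{GHrate} concerns the dissipative solutions provided by the existence theorem of \cite{G24}, restated as \cite[Theorem 2.2]{GH24}. These solutions have the regularity above and satisfy $\partial_xu^\ell\le(c_1t/2+1/M)^{-1}$. They are therefore $M$-admissible, and we use nothing else about them.

We also recall the classical bounds for \eqref{SCL}; see \cite{K70,D16,T91}. Let $u_0\in L^2(\R)\cap BV(\R)$ satisfy $u_0'\le M$ in the sense of distributions. Then the entropy solution $u$ is a bounded weak solution in $C([0,\infty);L^1_{\mathrm{loc}}(\R))$, and for all $t\ge0$
\begin{equation}\label{entropy}
\norm{u(t)}_{L^2}\le\norm{u_0}_{L^2},\qquad \TV(u(t))\le\TV(u_0),\qquad \partial_xu(t)\le M.
\end{equation}

\begin{rem}
The slope bound \eqref{slope} is just the maximum principle. In \cite{GH24}, $u^\ell$ is a limit of smooth solutions $v$ of \eqref{eq} with an added viscosity $\varepsilon\partial_x^2v$. The slope $q=\partial_xv$ obeys
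\[
\partial_tq+f'(v)\partial_xq-\varepsilon\partial_x^2q=-\tfrac12f''(v)q^2-P\le0.
\]
Hence $q\le M$, and this survives in the limit. The last bound in \eqref{entropy} holds for the same reason.
\end{rem}

Our main result is the following.

\begin{thm}\label{thm:main}
Assume \eqref{flux} and \eqref{data}, and let $\ell>0$. Let $u^\ell$ be any $M$-admissible solution of \eqref{eq} and let $u$ be the entropy solution of \eqref{SCL}, both with initial datum $u_0$. Then, for all $t\ge0$ and $p\in[1,\infty)$,
\begin{equation}\label{rate}
\norm{u^\ell(t)-u(t)}_{L^p(\R)}\le\norm{u_0'}_{L^1(\R)}\,e^{c_2Mt}\,(2\ell)^{\frac1p}.
\end{equation}
In particular, \eqref{GHrate} holds with $C=2\norm{u_0'}_{L^1(\R)}e^{c_2MT}$.
\end{thm}

At no extra cost we allow different initial data for the two equations (Theorem \ref{thm:general}). This covers the more general statement \cite[Theorem 4.3]{GH24} as well.

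\subsection*{Methodology and idea of the proof}
Let $q^\ell=\partial_xu^\ell$, and let $\zeta^\ell$ be the antiderivative of $u-u^\ell$. The convexity of $f$ and the derivative of \eqref{eq} give, formally,
\[
\big(\partial_t+f'(u^\ell)\partial_x\big)\zeta^\ell\le\ell^2P^\ell,\qquad \big(\partial_t+f'(u^\ell)\partial_x\big)q^\ell\le-P^\ell.
\]
Thus $\zeta^\ell+\ell^2q^\ell$ is a subsolution of a transport equation \emph{with no source}. Its positive part has mass $O(\ell^2)$ initially, and by \eqref{slope} this remains true on bounded time intervals. Convexity and $P^\ell\ge0$ also give $\zeta^\ell\ge0$. Since $q^\ell$ has integral zero,
\[
\norm{\zeta^\ell}_{L^1}=\int_\R\big(\zeta^\ell+\ell^2q^\ell\big)\ud x=O(\ell^2).
\]
Interpolation with the total variation turns this into \eqref{rate}.

In \cite{GH24}, $\ell^2P^\ell$ is instead treated as a source term. This calls for the bound $\norm{\ell^2P^\ell}_{L^1_{t,x}}=O(\ell)$, which is proved there by a four-step bootstrap on viscous approximations, and it leads to $\norm{\zeta^\ell}_{L^1}=O(\ell)$. The cancellation above makes that bound unnecessary. We also need no energy estimate, viscous approximation or Besov space.

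\subsubsection*{Notations}
We fix $T>0$ and set $Q=(0,T)\times\R$. Elements of $H^1(Q)$ are identified with their representatives in $C([0,T];L^2(\R))$. Norms with no domain indicated are taken over $\R$. We write $\TV$ for the total variation, $z_\pm=\max(\pm z,0)$, and
\[
D_hg(x)=\frac{g(x+h)-g(x)}h=\frac1h\int_0^hg'(x+s)\ud s,\qquad h>0.
\]
The last expression shows that $D_hg\to g'$ in $L^1$ (or $L^2$) as $h\to0$ whenever $g'$ belongs to that space. The same holds on $Q$, with $D_h$ acting on $x$.

\section{Uniform estimates}\label{sec:uniform}

From now on, \eqref{flux} holds and the data satisfy, for some $M\ge0$ and $V>0$,
\begin{equation}\label{general}
\begin{gathered}
u_0\in L^2(\R)\cap BV(\R),\qquad u_0'\le M,\qquad\TV(u_0)\le V,\\
u_0^\ell\in H^1(\R),\qquad \norm{\partial_xu_0^\ell}_{L^1}\le V.
\end{gathered}
\end{equation}
Here $u$ is the entropy solution with datum $u_0$, and $u^\ell$ is an $M$-admissible solution with datum $u_0^\ell$. We set $q^\ell=\partial_xu^\ell$ and $A=c_2M$. Since $0\le f''\le c_2$, the bounds \eqref{slope} and \eqref{entropy} give
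\begin{equation}\label{speeds}
\partial_xf'(u^\ell)\le A,\qquad\partial_xf'(u)\le A.
\end{equation}
By Definition \ref{def}, $u^\ell\in H^1(Q)\cap L^\infty(Q)$, and by weak compactness $u^\ell(t)\in H^1(\R)$ for every $t$. By \eqref{P} and \eqref{eq}, $P^\ell\in L^2(Q)$ and $\partial_x^2P^\ell\in L^1(Q)$. No uniformity in $\ell$ is needed in these qualitative facts.

\subsection{A transport inequality}
We start with a standard $L^1$ estimate for one-sided Lipschitz velocities, in the spirit of \cite{T91,LT01}.

\begin{lem}\label{lem:transport}
Let $a\in L^\infty(Q)$ satisfy $\partial_xa\le A$ in the sense of distributions. If $z\in H^1(Q)$ and $r\in L^1(Q)$ satisfy $\partial_tz+a\,\partial_xz\le r$ a.e., then
\[
\norm{z_+(t)}_{L^1}\le e^{At}\Big(\norm{z_+(0)}_{L^1}+\norm r_{L^1(Q)}\Big),\qquad 0\le t\le T.
\]
\end{lem}

\begin{proof}
By the chain rule, $\partial_tz_++a\,\partial_xz_+\le|r|$. Let $\phi(x)=e^{-\delta|x|}$ with $\delta>0$. For a.e.\ $t$, the function $\phi z_+(t)$ is nonnegative and lies in $W^{1,1}(\R)$, so it can be tested against $\partial_xa\le A$. Hence
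\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int_\R\phi z_+\ud x
&\le-\int_\R a\,\partial_x(\phi z_+)\ud x+\int_\R a\,\phi'z_+\ud x+\norm{r(t)}_{L^1}\\
&\le\big(A+\delta\norm a_{L^\infty(Q)}\big)\int_\R\phi z_+\ud x+\norm{r(t)}_{L^1}.
\end{align*}
Apply Gr\"onwall's inequality and let $\delta\to0$ by monotone convergence.
\end{proof}

\subsection{Cancellation of the nonlocal term}
The next lemma is the heart of the proof. Since $q^\ell$ is only square integrable, we replace it by a difference quotient. This is a simple instance of the commutator argument of DiPerna and Lions \cite{DL89}.

\begin{lem}\label{lem:key}
If $\xi\in H^1(Q)$ satisfies $\partial_t\xi+f'(u^\ell)\partial_x\xi\le\ell^2P^\ell$ a.e., then
\[
\norm{(\xi+\ell^2q^\ell)_+(t)}_{L^1}\le e^{At}\Big(\norm{\xi_+(0)}_{L^1}+\tfrac12\ell^2V\Big),\qquad0\le t\le T.
\]
\end{lem}

\begin{proof}
Put $a=f'(u^\ell)$. Applying $D_h$ to $\partial_tu^\ell+aq^\ell+\ell^2\partial_xP^\ell=0$ gives
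\[
(\partial_t+a\,\partial_x)D_hu^\ell=-(D_ha)\,q^\ell(t,x+h)-\ell^2D_h\partial_xP^\ell.
\]
As $h\to0$, the two factors of the product converge in $L^2(Q)$, to $f''(u^\ell)q^\ell$ and $q^\ell$ respectively. The right-hand side therefore converges in $L^1(Q)$ to
\[
-f''(u^\ell)(q^\ell)^2-\ell^2\partial_x^2P^\ell=-P^\ell-\tfrac12f''(u^\ell)(q^\ell)^2\le-P^\ell.
\]
Consequently $z=\xi+\ell^2D_hu^\ell\in H^1(Q)$ satisfies
\[
\partial_tz+a\,\partial_xz\le\ell^2P^\ell-\ell^2P^\ell+r_h=r_h,\qquad\text{with }r_h\to0\text{ in }L^1(Q).
\]
Moreover, $\norm{(D_hu_0^\ell)_+}_{L^1}\le\norm{(\partial_xu_0^\ell)_+}_{L^1}\le V/2$ by Lemma \ref{lem:BV}(a). Lemma \ref{lem:transport} and \eqref{speeds} now yield
\[
\norm{(\xi+\ell^2D_hu^\ell)_+(t)}_{L^1}\le e^{At}\Big(\norm{\xi_+(0)}_{L^1}+\tfrac12\ell^2V+\norm{r_h}_{L^1(Q)}\Big).
\]
Since $D_hu^\ell(t)\to q^\ell(t)$ a.e., Fatou's lemma concludes the proof.
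\end{proof}

Because $P^\ell\ge0$, we may take $\xi=0$, which gives $\norm{q^\ell_+(t)}_{L^1}\le\frac12Ve^{At}$. By Lemma \ref{lem:BV}(a),
\begin{equation}\label{TV}
\norm{q^\ell(t)}_{L^1}\le Ve^{At},\qquad\int_\R q^\ell(t,x)\ud x=0.
\end{equation}
A total variation bound of this kind was already obtained from the slope bound in \cite{GJCP,G24}.

\section{Decay estimate and Convergence}\label{sec:conv}

\subsection{Convergence of the antiderivative}
Suppose that $u_0-u_0^\ell$ has an antiderivative $\zeta_0^\ell\in L^1(\R)$; for equal data, $\zeta_0^\ell=0$. Being integrable and Lipschitz, $\zeta_0^\ell$ also lies in $L^2(\R)$. Define
\begin{equation}\label{zeta}
\zeta^\ell(t)=\zeta_0^\ell+\int_0^t\big(f(u^\ell)-f(u)+\ell^2P^\ell\big)(s)\ud s.
\end{equation}
The integrand belongs to $L^2(Q)$. Integrating \eqref{SCL} and \eqref{eq} in time shows that $\partial_x\zeta^\ell(t)=u(t)-u^\ell(t)$ for every $t$. Hence $\zeta^\ell\in H^1(Q)$.

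\begin{pro}\label{pro:zeta}
For all $t\in[0,T]$,
\[
\norm{\zeta^\ell(t)}_{L^1}\le e^{At}\Big(2\norm{\zeta_0^\ell}_{L^1}+\tfrac12\ell^2V\Big).
\]
\end{pro}

\begin{proof}
By convexity, $f'(u)(u^\ell-u)\le f(u^\ell)-f(u)\le f'(u^\ell)(u^\ell-u)$. In terms of $\zeta^\ell$, this reads
\[
\partial_t\zeta^\ell+f'(u^\ell)\partial_x\zeta^\ell\ \le\ \ell^2P^\ell\ \le\ \partial_t\zeta^\ell+f'(u)\partial_x\zeta^\ell.
\]
The left inequality lets us apply Lemma \ref{lem:key} to $\xi=\zeta^\ell$. The right one, together with $P^\ell\ge0$, lets us apply Lemma \ref{lem:transport} to $z=-\zeta^\ell$ with $a=f'(u)$ and $r=0$. We obtain
\[
\norm{(\zeta^\ell+\ell^2q^\ell)_+(t)}_{L^1}\le e^{At}\Big(\norm{(\zeta_0^\ell)_+}_{L^1}+\tfrac12\ell^2V\Big),\qquad\norm{\zeta^\ell_-(t)}_{L^1}\le e^{At}\norm{(\zeta_0^\ell)_-}_{L^1}.
\]
It remains to integrate the pointwise inequality
\[
|\zeta^\ell|=\zeta^\ell+2\zeta^\ell_-\le(\zeta^\ell+\ell^2q^\ell)_+-\ell^2q^\ell+2\zeta^\ell_-
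\]
over $\R$, recalling from \eqref{TV} that $q^\ell(t)$ is integrable with integral zero.
\end{proof}

\subsection{Proof of the main theorem}
We prove the following more general statement.

\begin{thm}\label{thm:general}
Assume \eqref{flux} and \eqref{general}, and suppose that $u_0-u_0^\ell$ has an antiderivative $\zeta_0^\ell\in L^1(\R)$. Let $u$ be the entropy solution of \eqref{SCL} with datum $u_0$, and let $u^\ell$ be an $M$-admissible solution of \eqref{eq} with datum $u_0^\ell$. Then, for all $t\ge0$ and $p\in[1,\infty)$,
\[
\norm{u^\ell(t)-u(t)}_{L^p}\le Ve^{c_2Mt}\Big(4\ell^2+\frac{16}V\norm{\zeta_0^\ell}_{L^1}\Big)^{\frac1{2p}}.
\]
\end{thm}

\begin{proof}
Take $T\ge t$ and let $w=u(t)-u^\ell(t)=\partial_x\zeta^\ell(t)$. By \eqref{entropy} and \eqref{TV}, $\TV(w)\le2Ve^{At}$. Lemma \ref{lem:BV}(b) and Proposition \ref{pro:zeta} give
\[
\norm w_{L^\infty}\le Ve^{At},\qquad\norm w_{L^1}^2\le e^{2At}\Big(4\ell^2V^2+16V\norm{\zeta_0^\ell}_{L^1}\Big).
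\]
The result follows from $\norm w_{L^p}\le\norm w_{L^1}^{1/p}\norm w_{L^\infty}^{1-1/p}$.
\end{proof}

To obtain \eqref{rate}, take $u_0^\ell=u_0$ and $\zeta_0^\ell=0$, and let $V$ decrease to $\norm{u_0'}_{L^1}$. Since $(2\ell)^{1/p}\le2\ell^{1/(2p)}$ for $\ell\le1$, the estimate \eqref{GHrate} follows. This completes the proof of Theorem \ref{thm:main}.\qed

\subsection{Optimality of the rate}
This last part is not needed for the theorem. It shows that the exponent in \eqref{rate} cannot be improved once a shock is present.

\begin{pro}\label{pro:sharp}
In the setting of Theorem \ref{thm:main}, suppose that $u(t,\cdot)$ has a jump for every $t$ in a set $I\subset(0,T)$ of positive measure. Then, for every $p\in[1,\infty)$,
\[
\liminf_{\ell\to0}\ \ell^{-\frac1p}\norm{u^\ell-u}_{L^\infty([0,T];L^p(\R))}>0.
\]
\end{pro}

\begin{proof}
By \eqref{TV}, the functions $u^\ell$ are uniformly bounded on $Q$. Integrate \eqref{zeta} over $\R$ at $t=T$, and use \eqref{P}, Proposition \ref{pro:zeta} and \eqref{rate} with $p=1$. For $\ell\le1$ we get
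\begin{equation}\label{decay}
\frac{c_1}2\ell^2\int_0^T\norm{q^\ell(t)}_{L^2}^2\ud t\le\norm{\ell^2P^\ell}_{L^1(Q)}\le\norm{\zeta^\ell(T)}_{L^1}+\norm{f(u^\ell)-f(u)}_{L^1(Q)}\le C\ell,
\end{equation}
with $C$ independent of $\ell$.

Suppose that the quantity in the statement tends to zero along a sequence $\ell\to0$. By \eqref{decay} and Fatou's lemma, there are $t\in I$ and a subsequence along which $\ell\norm{q^\ell(t)}_{L^2}^2$ is bounded and $\ell^{-1/p}\norm{u^\ell(t)-u(t)}_{L^p}\to0$. Let $x_0$ be a jump point of $u(t,\cdot)$. The rescaled functions $y\mapsto u^\ell(t,x_0+\ell y)$ are then bounded in $H^1(-1,1)$. They converge in $L^p(-1,1)$ to the step function equal to $u(t,x_0\pm)$ for $\pm y>0$. This is impossible, because that function is not in $H^1(-1,1)$.
\end{proof}

\begin{rem}
The middle term of \eqref{decay} is the quantity that \cite[Proposition 4.1]{GH24} estimates for the viscous approximations. For $u^\ell$ itself, its decay is thus a consequence of the convergence theorem.
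\end{rem}

\appendix

\section{Functions of bounded variation: Interpolation and Embedding}\label{app}

The following facts are classical. We include their short proofs.

\begin{lem}\label{lem:BV}
\textup{(a)} If $g\in H^1(\R)$ and $(g')_+\in L^1(\R)$, then $\norm{g'}_{L^1}=2\norm{(g')_+}_{L^1}$ and $\int_\R g'\ud x=0$.

\textup{(b)} If $w\in L^2(\R)\cap BV(\R)$, then $\norm w_{L^\infty}\le\frac12\TV(w)$. If in addition $w=g'$ with $g\in L^1(\R)$, then $\norm w_{L^1}^2\le4\norm g_{L^1}\TV(w)$.
\end{lem}

\begin{proof}
(a) We have $\int_{-R}^Rg'\ud x=g(R)-g(-R)\to0$ as $R\to\infty$. Hence $(g')_+$ and $(g')_-$ have the same integral.

(b) The limits of $w$ at $\pm\infty$ exist and are zero, so its variation on each side of a point $x$ is at least $|w(x)|$. This gives the first bound. For the second, $\norm{w(\cdot+s)-w}_{L^1}\le s\TV(w)$ for $s>0$, and therefore
\[
\norm w_{L^1}\le\norm{D_hg}_{L^1}+\frac1h\int_0^h\norm{w(\cdot+s)-w}_{L^1}\ud s\le\frac2h\norm g_{L^1}+\frac h2\TV(w).
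\]
Minimizing over $h>0$ finishes the proof.
\end{proof}

\end{document}
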